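\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\C}{\mathcal{C}}

\title{Large-radius list decoding of Reed--Solomon codes\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Kwan and Sauermann proved that random Reed--Solomon codes of rate $\Omega(\eps)$ over fields of almost linear size are $(1-\eps,\lceil 3/\eps\rceil)$-list-decodable. We give a one-page proof with the same parameters and a smaller failure probability. The key device of their proof is a small hitting set, constructed by random sampling and Chernoff bounds. We show that no such set is needed: one can enumerate the polynomials in any order and use a single double count. Short variations of the argument prove their general puncturing theorem under a weaker hypothesis, and give fields of linear size.
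\end{abstract}

\section{Introduction}

For a tuple $a=(a_1,\dots,a_n)$ of distinct elements of $\F_q$, the Reed--Solomon code of rate $k/n$ is
\[
\RS_k(a)=\{(f(a_1),\dots,f(a_n)) : f\in\F_q[x],\ \deg f<k\}.
\]
A code of length $n$ is \emph{$(1-\eps,L)$-list-decodable} if, for every word $y$, at most $L$ codewords agree with $y$ in $\eps n$ or more positions. Throughout, a \emph{random} $a$ is uniform among the tuples with distinct entries. We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$.

We give a new proof of the main theorem of Ferber, Kwan and Sauermann.

\begin{theorem}[{\cite[Theorems 1 and 2]{FKS}}]\label{thm:main}
Fix $c\ge5$ and $\eps\in(0,1)$. Let $n$ be sufficiently large in terms of $c$ and $\eps$, let $k=\lceil\eps n/(3c)\rceil$, and let $q\ge n^{c/(c-1)}$ be a prime power. For random $a\in\F_q^n$, the code $\RS_k(a)$ is $(1-\eps,\lceil3/\eps\rceil)$-list-decodable with probability at least $1-q^{-\eps n/(13c)}$. In particular, there are $(1-\eps,\lceil3/\eps\rceil)$-list-decodable Reed--Solomon codes over $\F_q$ of length $n$ and rate at least $\eps/(3c)$.
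\end{theorem}

\paragraph{Previous results.}
At radius $1-\eps$ the Johnson bound gives rate about $\eps^2$. Rudra and Wootters \cite{RW} obtained rate $\Omega(\eps/(\log^5(1/\eps)\log q))$. Guo, Li, Shangguan, Tamo and Wootters \cite{GLSTW}, building on \cite{ST}, obtained $\Omega(\eps/\log(1/\eps))$ over exponentially large fields. Theorem~\ref{thm:main} reached the optimal order $\Omega(\eps)$. Goldberg, Shangguan and Tamo \cite{GST} refined its proof to get rates approaching $\eps/(2-\eps)$.

Stronger theorems are now known. Brakensiek, Gopi and Makam \cite{BGM} showed that generic Reed--Solomon codes achieve list-decoding capacity. Alrabiah, Guo, Guruswami, Li and Zhang \cite{AGGLZ} showed that for $q\ge n+k2^{10L/\delta}$, a random code has radius $\frac{L}{L+1}(1-k/n-\delta)$ with list size $L$, with high probability. Both proofs rest on the GM-MDS theorem. Levi, Mosheiff and Shagrithaya \cite{LMS} avoid GM-MDS, using instead a threshold theory for local properties and linear algebra over $\F_q(x)$. In 2026, capacity was reached for all evaluation sets over large prime fields, with polynomial list size \cite{BCPZZ}. It was also reached by a deterministic construction of Alrabiah, Goyal and Guruswami, over fields whose size is a polynomial in $n$ of degree depending on the gap to capacity (see \cite[Section 1.1]{CGGGRZ}).

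The simplest earlier proof of Theorem~\ref{thm:main} that we know is the original one, which \cite{GST} follows.

\paragraph{What is new.}
A long list yields polynomials $f_1,\dots,f_s$ and a set $M$ of positions at each of which at least two of them agree. If the polynomials are known, each point $a_i$ with $i\in M$ has fewer than $k$ possible values. The difficulty is that paying $q^k$ for each polynomial is too expensive when $s$ is large compared with $|M|/k$.

The key idea of \cite{FKS}, also used in \cite{GST}, is to construct a small set $Z\subseteq M$ that contains at least $k$ agreement positions of every $f_j$. Its existence is proved by random sampling, two Chernoff estimates and a union bound. One then enumerates the points and the received word on $Z$, recovers all the polynomials, and weighs this cost against the saving on $M\setminus Z$.

We dispense with this construction. We take the polynomials in any order, and choose each point \emph{as soon as two polynomials that must agree there have been chosen}. Then every point has fewer than $k$ options, and the same points serve to interpolate the later polynomials. A position can contribute to the cost of only its first two polynomials, so the total cost is bounded in terms of $|M|$, however large $s$ is. This is Lemma~\ref{lem:count}, the new ingredient. It needs no auxiliary set, no auxiliary randomness and no concentration inequality, and the received word does not appear in it.

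We keep the routine outer steps of \cite{FKS}, namely pruning the list and taking a union bound over agreement patterns (see also \cite{GLSTW,ST}), and we prove them in full. Translating the list by a codeword is also used in \cite{GST}, and counting small subcodes with many agreements appears in \cite{LP}.

Section~\ref{sec:proof} is the complete proof of Theorem~\ref{thm:main}. The remaining two sections are not needed for it. They adapt the count to arbitrary codes of large distance and to fields of linear size.

\section{The proof}\label{sec:proof}

Let $\C$ be the set of polynomials over $\F_q$ of degree less than $k$. For real $t>0$, a \emph{$t$-pattern} is a nonempty sequence of sets $I_1,\dots,I_s\subseteq[n]$, each of size at least $t$, such that every element of $M=\bigcup_j I_j$ lies in at least two of them. A tuple $(a_i)_{i\in M}$ of distinct points \emph{fits} the pattern if there are distinct $f_1,\dots,f_s\in\C$ with
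\[
f_j(a_i)=f_l(a_i)\qquad\text{whenever } i\in I_j\cap I_l .
\]
We say that $a=(a_1,\dots,a_n)$ fits the pattern if its restriction to $M$ does. There are at most $2^{(L+1)n}$ patterns with at most $L+1$ sets, as one sees by padding with empty sets.

\begin{lemma}\label{lem:prune}
Suppose that, for some word $y$, each of $L+1$ distinct $f\in\C$ satisfies $f(a_i)=y_i$ for at least $t+n/(L+1)$ indices $i$. Then $a$ fits a $t$-pattern with at most $L+1$ sets.
\end{lemma}

\begin{proof}
Start with the $L+1$ sets $\{i:f(a_i)=y_i\}$. Call an element \emph{private} if it lies in exactly one of the current sets. While some set has more than $n/(L+1)$ private elements, discard that set. Each discard shrinks the union by more than $n/(L+1)$, so not all the sets are discarded. Deleting the private elements from the surviving sets leaves a $t$-pattern, and $a$ fits it.
\end{proof}

\begin{lemma}\label{lem:count}
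Let $c\ge1$. At most $q^{-k}(kq^{1/c})^{|M|}$ tuples $(a_i)_{i\in M}$ fit a given $2ck$-pattern.
\end{lemma}

\begin{proof}
We count the tuples together with their polynomials. Choose distinct $f_1,\dots,f_s$ in turn, and choose each $a_i$, distinct from the earlier points, just after the second polynomial $f_j$ with $i\in I_j$. Then $a_i$ must be a root of the difference of two known distinct polynomials, so it has fewer than $k$ options.

When we come to $f_j$, the point $a_i$ has already been chosen for those $i\in I_j$ that lie in at least two earlier sets. Let $z_j$ be the number of such $i$; it depends only on the pattern. At these $z_j$ points the values of $f_j$ are dictated by earlier polynomials, so $f_j$ has at most $q^{(k-z_j)_+}$ options. Since $|I_j|\ge2ck$ and $0\le z_j\le|I_j|$,
\begin{equation}\label{eq:double}
\sum_{j=1}^s (k-z_j)_+\ \le\ \sum_{j=1}^s\frac{|I_j|-z_j}{2c}\ =\ \frac{2|M|}{2c}.
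\end{equation}
The equality holds because each $i\in M$ is counted in $|I_j|-z_j$ exactly twice, by the first two sets containing it.

Finally, subtracting $f_1$ from every $f_j$, we may assume $f_1=0$. This saves the term $j=1$ on the left of \eqref{eq:double}, which equals $k$. The number of outcomes is therefore at most $k^{|M|}q^{|M|/c-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lceil3/\eps\rceil$. We have $1/(L+1)<\eps/3$ and $2ck\le 2\eps n/3+2c$, so $\eps n\ge 2ck+n/(L+1)$ for large $n$. By Lemma~\ref{lem:prune}, if $\RS_k(a)$ is not $(1-\eps,L)$-list-decodable, then $a$ fits a $2ck$-pattern with at most $L+1$ sets.

The hypothesis on $q$ says that $nq^{1/c}\le q$. For large $n$ we have $k\le n/2$ and $n\le q/2$, and so $kq^{1/c}\le q/2\le q-n$. Each value of $(a_i)_{i\in M}$ has probability at most $(q-n)^{-|M|}$. By Lemma~\ref{lem:count}, $a$ fits a given pattern with probability at most $q^{-k}$. Hence the failure probability is at most
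\[
2^{(L+1)n}q^{-k}\le q^{-\eps n/(6c)}\le q^{-\eps n/(13c)},
\]
where we used $k\ge\eps n/(3c)$ and the fact that $\log_2q\ge 6c(L+1)/\eps$ for large $n$.
\end{proof}

The proof works unchanged for every $c>1$.

\section{Puncturing an arbitrary code}\label{sec:general}

Ferber, Kwan and Sauermann also prove a theorem for arbitrary, possibly nonlinear, codes. One extra step in the enumeration recovers it with their exact constants.

\begin{theorem}\label{thm:general}
Fix $c\ge5$, and let $q$ be sufficiently large in terms of $c$. Let $\C\subseteq\Sigma^m$, where $|\Sigma|=q$, be a code of distance at least $m-h$. Suppose that the integers $h$ and $n$ satisfy
\[
14\le h\le q^{-1/c}m\qquad\text{and}\qquad 3ch<n\le h\sqrt{(c/8)\log_2q}.
\]
Then the restriction of $\C$ to a uniformly random set of $n$ coordinates is $(1-3ch/n,\lfloor n/(ch)\rfloor)$-list-decodable with probability at least $1-q^{-h/4}$.
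\end{theorem}

In place of $h\ge14$, \cite[Theorem 3]{FKS} assumes $n\le e^{h/(4c^3)}ch/2$, which is needed for the Chernoff estimates there. Together with $n>3ch$, that assumption forces $h>4c^3\ge500$. So Theorem~\ref{thm:general} contains \cite[Theorem 3]{FKS}.

The following notation serves this section and the next. Given a $t$-pattern, split $I_j$ into the sets $X_j$, $Y_j$, $Z_j$ of elements that lie in none, exactly one, and at least two of $I_1,\dots,I_{j-1}$, respectively. The sets $X_j$ partition $M$, and so do the sets $Y_j$. Also $Z_j\subseteq Y_1\cup\dots\cup Y_{j-1}$. If $\rho=k/t\le1$, then $(k-w)_+\le\rho(|I_j|-w)$ for $0\le w\le|I_j|$. As in \eqref{eq:double}, this gives
\begin{equation}\label{eq:two}
\sum_j(k-|Z_j|)_+\le2\rho|M|,\qquad\quad \sum_j(k-|Y_j|-|Z_j|)_+\le\rho|M|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Regard codewords as functions $[m]\to\Sigma$, and the chosen coordinates as a random $a\in[m]^n$. The definition of fitting and Lemma~\ref{lem:prune} apply verbatim. Put $k=h+1$, so that a codeword is determined by its values at any $k$ points. Put $t=2ch$, so that $\rho=k/t<1/2$.

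To count the tuples that fit a given $t$-pattern, do the following for $j=1,\dots,s$, keeping the points distinct and the codewords distinct.
\begin{enumerate}
\item Choose $a_i$ for the $r_j=\min\{|Y_j|,(k-|Z_j|)_+\}$ smallest $i\in Y_j$. Each has at most $m$ options.
\item Choose $f_j$. Earlier codewords dictate its values at $|Z_j|+r_j\ge\min\{k,|Y_j|+|Z_j|\}$ known points, so it has at most $q^{(k-|Y_j|-|Z_j|)_+}$ options.
\item Choose $a_i$ for the other $i\in Y_j$. Each has at most $h$ options, since $f_j$ must agree there with a specified earlier codeword.
\end{enumerate}
By \eqref{eq:two}, step 2 contributes a factor of at most $q^{\rho|M|}$ in total, and at least $(1-2\rho)|M|$ points are chosen in step 3. The number of fitting tuples is thus at most
\[
q^{\rho|M|}\,m^{|M|}\,(h/m)^{(1-2\rho)|M|}\le m^{|M|}q^{-\theta|M|},
\qquad\text{where }\theta=\frac{1-2\rho}{c}-\rho .
\]
Now $\theta t=2h-(1+2/c)(h+1)\ge(3h-7)/5\ge h/2$. Since $|M|\ge t$, we get $\theta|M|\ge h/2$.

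For large $q$ we have $n/m\le q^{-1/c}\sqrt{(c/8)\log_2q}\le1/2$. So each value of $(a_i)_{i\in M}$ has probability at most $(2/m)^{|M|}$, and $a$ fits the pattern with probability at most $2^nq^{-h/2}$.

Let $L=\lfloor n/(ch)\rfloor\ge3$. Then $t+n/(L+1)<3ch$, so by Lemma~\ref{lem:prune} the failure probability is at most $2^{(L+2)n}q^{-h/2}$. This is at most $q^{-h/4}$, because $(L+2)n\le2n^2/(ch)\le(h/4)\log_2q$.
\end{proof}

\section{Fields of linear size}\label{sec:linear}

Ferber, Kwan and Sauermann asked whether fields of linear size suffice. The answer is yes by \cite{AGGLZ}, with a better radius than we obtain here. Our enumeration gives a short proof at rate $\Omega(\eps)$, if we track a dimension instead of counting polynomials. The idea of revealing the points one at a time and counting exceptional steps is taken from \cite{AGGLZ,LMS}.

\begin{theorem}\label{thm:linear}
Let $1\le k\le n$ and $L\ge1$ be integers, let $\delta>0$, and let $q\ge n+k2^{(L+3)/\delta}$ be a prime power. For random $a\in\F_q^n$, the following holds with probability at least $1-2^{-n}$. For every word $y$, at most $L$ codewords of $\RS_k(a)$ agree with $y$ in $2k+\delta n+n/(L+1)$ or more positions.
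\end{theorem}

\begin{proof}
Let $t=2k+\delta n$ and $\rho=k/t$, and fix a $t$-pattern. For $i\in M$, let $p(i)$ be the least $j$ with $i\in I_j$. We maintain a vector space $V$ of tuples of polynomials. Initially $V$ is the zero-dimensional space consisting of the empty tuple. For $j=1,\dots,s$ do the following.
\begin{enumerate}
\item Replace $V$ by the space of all $(f_1,\dots,f_j)$ such that $(f_1,\dots,f_{j-1})\in V$, $\deg f_j<k$, and $f_j(a_i)=f_{p(i)}(a_i)$ for all $i\in Z_j$. These points have already been revealed, and the dimension grows by at most $(k-|Z_j|)_+$.
\item For each $i\in Y_j$ in turn, reveal $a_i$ and impose on $V$ the equation $f_j(a_i)=f_{p(i)}(a_i)$.
\end{enumerate}
Call $i\in Y_j$ \emph{unlucky} if, just before $a_i$ is revealed, $V$ contains a tuple with $f_j\ne f_{p(i)}$, and yet the new equation does not lower $\dim V$. Fix one such tuple before revealing $a_i$. For $i$ to be unlucky, $a_i$ must be a root of its difference $f_j-f_{p(i)}$. So, conditionally on the points revealed earlier, $i$ is unlucky with probability at most $k/(q-n)\le2^{-(L+3)/\delta}$.

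Suppose that $a$ fits the pattern. Then $V$ always contains the corresponding initial segment of the witnessing tuple, whose entries are distinct. So every $i\in M$ either lowers $\dim V$ or is unlucky. By \eqref{eq:two} the dimension grows by at most $2\rho|M|$ in total, so at least $(1-2\rho)|M|\ge t-2k=\delta n$ indices are unlucky.

There are at most $2^n$ choices for the set of unlucky indices. Hence $a$ fits the pattern with probability at most $2^n2^{-(L+3)n}$. Lemma~\ref{lem:prune} and a union bound over at most $2^{(L+1)n}$ patterns finish the proof.
\end{proof}

For example, take $k=\lceil\eps n/4\rceil$, $L=\lceil3/\eps\rceil$ and $\delta=\eps/6$. For large $n$ this gives $(1-\eps,\lceil3/\eps\rceil)$-list-decodable Reed--Solomon codes of rate at least $\eps/4$ over every field of size at least $2^{O(1/\eps^2)}n$.

\end{document}
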